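\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\vip}{\vskip.2cm}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\indiq}{\mathbf{1}}
\newcommand{\bZ}{\overline{Z}}
\newcommand{\bl}{\overline{\lambda}}
\newcommand{\ii}{\mathbf{i}}

\begin{document}

\title{High dimensional Hawkes processes by a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Delattre, Fournier and Hoffmann on the well-posedness of
nonlinear Hawkes processes on a countable graph and on their mean-field limit, under the original
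assumptions. The infinite network, the $N$-particle system and its limit are written as one equation
for the intensity, driven by three different measures. One contraction estimate solves all three,
and reduces propagation of chaos to the variance of a Poisson integral.

We then recover the large time theorems of these authors for the linear mean-field system from the
central limit theorem for i.i.d.\ variables. The same computation covers the intermediate supercritical regime.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Much of the work on large networks of Hawkes processes starts from two results of
Delattre-Fournier-Hoffmann \cite{dfh}: pathwise existence and uniqueness on a possibly infinite
graph (their Theorem 6), and propagation of chaos at rate $N^{-1/2}$ on the complete graph (their
Theorem 8). We take this pair as the main theorem of \cite{dfh}. All numbers refer to the preprint of March 2014.

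\vip

The original proof treats three problems separately. The network is built by a Picard iteration, with a
moment bound, a Cauchy estimate and a uniqueness argument. These three steps are repeated for the
limit equation, whose solution is then shown to be $C^1$. Finally, an integral inequality is derived for
the coupling error. Each part relies on a Gr\"onwall lemma for unbounded convolution kernels.
The later treatments that we know either quote these results (Duval-Lu\c{c}on-Pouzat \cite{dlp})
or keep the same division of the work (Chevallier \cite{c}, Agathe-Nerine \cite{a}).
We show that the three problems are instances of one.

\subsection{Setting}

The filtered space $(\Omega,\cF,(\cF_t)_{t\geq0},\Pr)$ satisfies the usual conditions. By a
{\it Poisson measure} we always mean an $(\cF_t)$-Poisson measure on $(0,\infty)^2$ with intensity $ds\,dz$.
For a random measure $\nu$ on $(0,\infty)^2$ and a nonnegative process $\lambda$, the mass under the graph of
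$\lambda$ is denoted by
$$
\nu[\lambda]_t=\int_0^t\int_0^\infty \indiq_{\{z\leq\lambda_s\}}\,\nu(ds\,dz).
$$
Let $\cS$ be the vertex set of a countable directed graph. Each edge $j\to i$ carries a Borel
function $\varphi_{ji}:[0,\infty)\to\rr$. Each vertex carries a function $h_i:\rr\to[0,\infty)$
and a Poisson measure $\pi^i$, these measures being independent. The following is \cite[Definition 2]{dfh}.

\begin{defi}\label{df}
A Hawkes process is a family $(Z^i)_{i\in\cS}$ of c\`adl\`ag adapted processes such that a.s., for every $i\in\cS$,
\begin{equation}\label{sde}
Z^i=\pi^i[\lambda^i],\qquad\hbox{where}\quad
\lambda^i_t=h_i\Big(\sum_{j\to i}\int_0^{t-}\varphi_{ji}(t-s)\,dZ^j_s\Big).
\end{equation}
\end{defi}

Here and below, an argument of $h_i$ that fails to converge absolutely is set to $0$. The proof of Lemma
\ref{key} shows that this convention has no effect. Processes such as $\lambda^i$ are predictable, see the Appendix.

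\subsection{Main results}

In Section \ref{wp} we take the intensity as the unknown in \eqref{sde} and solve for it in an $L^1$ space.
This proves \cite[Theorem 6]{dfh}. The argument uses nothing about the driving measures except that their compensator is
$ds\,dz$. They need not be independent, integer-valued or even random.

\vip

Section \ref{chaos} exploits this freedom. The $N$-particle system is the equation on a {\it single vertex} driven by
$N^{-1}(\pi^1+\dots+\pi^N)$, and its limit is the same equation driven by $ds\,dz$. Both are therefore already solved.
The distance between their solutions is controlled by applying the first map once to the fixed point of the second.
This proves \cite[Theorem 8]{dfh}, with no Gr\"onwall lemma, no separate study of the limit equation, and no regularity of its
solution.

\vip

Section \ref{large} is a complement, not needed for the above. It proves the two remaining mean-field
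theorems, \cite[Theorems 10 and 11]{dfh}, without the martingale central limit theorem.
We do not discuss the large time results of \cite{dfh} on $\mathbb{Z}^d$.

\vip

The ingredients are known, and our contribution is the reduction that they make possible. The $L^1$ estimate on intensities
under Poisson embedding is that of Br\'emaud-Massouli\'e \cite{bm} and Massouli\'e \cite{m}; its weighted form also
underlies \cite{dfh}. See Graham \cite{g} for $L^1$ contractions in McKean-Vlasov equations with jumps.
The exponential weight in time is due to Bielecki \cite{b}. The coupling is the one of \cite{dfh}, in the manner of Sznitman \cite{s}.
Viewing a particle system and its limit as one equation with two inputs is an idea of Tanaka \cite{t} for additive
noise, developed by Coghi {\it et al.} \cite{cdfm}. That the sum of the particles is a scalar Hawkes
process is used by F.~Gao-Zhu \cite{fgz} and Szymanski-Xu \cite{sx}.

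\subsection{Notation}

We write $(f\star g)_t=\int_0^tf_{t-s}g_s\,ds$. A {\it noise} is either the Lebesgue measure on $(0,\infty)^2$ or the
average of finitely many Poisson measures. A noise $\nu$ satisfies the compensation formula
$\E\int H\,d\nu=\E\int H\,ds\,dz$ for all predictable $H\geq0$, see Jacod-Shiryaev \cite[Section II.1]{js}.
Hence, for $\lambda$ nonnegative and predictable,
\begin{equation}\label{mean}
\E\,\nu[\lambda]_t=\int_0^t\E\lambda_s\,ds.
\end{equation}
If this is finite for both $\lambda$ and $\lambda'$, the same formula on the region between the two graphs gives,
for every Borel $f\geq0$,
\begin{equation}\label{iso}
\E\int_0^{t-}f(s)\,\big|d\nu[\lambda]_s-d\nu[\lambda']_s\big|=\int_0^tf(s)\,\E|\lambda_s-\lambda'_s|\,ds.
\end{equation}

\section{Well-posedness using the intensities}\label{wp}

Our hypothesis is \cite[Assumption 4]{dfh}.

\begin{assumption}\label{A}
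For some numbers $c_i\geq0$, $p_i>0$ and some locally integrable $\phi\geq0$:

\vip

(a) each $h_i$ is $c_i$-Lipschitz;

(b) $\sum_{i}p_ih_i(0)<\infty$;

(c) $\sum_{i:\,j\to i}p_ic_i|\varphi_{ji}(t)|\leq p_j\phi(t)$ for all $j\in\cS$ and $t\geq0$.
\end{assumption}

\begin{thm}\label{well}
If Assumption \ref{A} holds, then \eqref{sde} has a solution with
$\sum_ip_i\E Z^i_t<\infty$ for every $t\geq0$, and any two such solutions are indistinguishable.
\end{thm}

Given $T>0$, dominated convergence provides $\alpha=\alpha(\phi,T)\geq0$ with
$\int_0^Te^{-\alpha t}\phi(t)\,dt\leq1/2$. Put
$$
\|\lambda\|_T=\sum_{i\in\cS}p_i\int_0^Te^{-\alpha t}\,\E|\lambda^i_t|\,dt.
$$
Let $\cH$ be the set of families $\lambda=(\lambda^i)_{i\in\cS}$ of nonnegative predictable processes with
$\|\lambda\|_T<\infty$ for all $T$, modulo equality $dt\otimes\Pr$-almost everywhere.

\begin{lem}\label{key}
Grant Assumption \ref{A}, and let $(\nu^i)_{i\in\cS}$ be any family of noises. The formula
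$$
\Phi(\lambda)^i_t=h_i\Big(\sum_{j\to i}\int_0^{t-}\varphi_{ji}(t-s)\,d\nu^j[\lambda^j]_s\Big)
$$
defines a map $\Phi:\cH\to\cH$ with exactly one fixed point $\lambda^*$, which is the limit of the iterates $\Phi^n(0)$
for every $\|\cdot\|_T$. Moreover,
\begin{equation}\label{res}
\|\lambda^*-\lambda\|_T\leq2\,\|\Phi(\lambda)-\lambda\|_T\qquad\hbox{for all $\lambda\in\cH$ and $T>0$.}
\end{equation}
\end{lem}

\begin{proof}
For $\lambda,\lambda'\in\cH$, set
$$
D^i_t=c_i\sum_{j\to i}\int_0^{t-}|\varphi_{ji}(t-s)|\,\big|d\nu^j[\lambda^j]_s-d\nu^j[\lambda'^j]_s\big|.
$$
By \eqref{iso} and (c),
$$
\sum_ip_i\,\E D^i_t\leq\int_0^t\phi(t-s)\sum_jp_j\,\E|\lambda^j_s-\lambda'^j_s|\,ds.
$$
Multiplying by $e^{-\alpha t}=e^{-\alpha(t-s)}e^{-\alpha s}$ and integrating over $[0,T]$, we get
$\|D\|_T\leq\frac12\|\lambda-\lambda'\|_T$.
The case $\lambda'=0$ shows that the argument of $h_i$ in $\Phi(\lambda)$ converges absolutely almost everywhere, unless $c_i=0$,
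in which case $h_i$ is constant. So (a) gives $|\Phi(\lambda)^i-\Phi(\lambda')^i|\leq D^i$ almost everywhere, and
\begin{equation}\label{con}
\|\Phi(\lambda)-\Phi(\lambda')\|_T\leq\tfrac12\|\lambda-\lambda'\|_T.
\end{equation}
Since $\Phi(0)=(h_i(0))_{i\in\cS}$ lies in $\cH$ by (b), it follows that $\Phi$ maps $\cH$ into itself.

\vip

The restrictions to $[0,T]$ of the elements of $\cH$ form the nonnegative cone of an $L^1$ space, which is complete.
The map $\Phi$ acts on this cone, and by \eqref{con} and Banach's theorem it has there a unique fixed point, the limit of
$\Phi^n(0)$. By uniqueness, the fixed points for different $T$ extend one another, and so define $\lambda^*$. Finally,
$\|\lambda^*-\lambda\|_T\leq\frac12\|\lambda^*-\lambda\|_T+\|\Phi(\lambda)-\lambda\|_T$ by \eqref{con},
which is \eqref{res}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{well}]
Take $\nu^i=\pi^i$ and $Z^i=\pi^i[\lambda^{*i}]$. The moment condition holds by \eqref{mean}. Since
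$\lambda^*=\Phi(\lambda^*)$ almost everywhere, \eqref{iso} shows that $Z^i$ is indistinguishable from
$\pi^i[\Phi(\lambda^*)^i]$, which is \eqref{sde}. Conversely, let $Z$ solve \eqref{sde} and satisfy the moment condition.
Its intensity $\lambda$ belongs to $\cH$ by \eqref{mean}, and \eqref{sde} says that $\lambda=\Phi(\lambda)$. Thus
$\lambda=\lambda^*$, and $Z^i=\pi^i[\lambda^{*i}]$ by \eqref{iso}.
\end{proof}

\section{Mean-field limit}

\begin{assumption}\label{B}
The function $h:\rr\to[0,\infty)$ is Lipschitz, with constant $c$, and $\varphi:[0,\infty)\to\rr$ belongs to $L^2_{loc}([0,\infty))$.
\end{assumption}

Fix independent Poisson measures $\pi^1,\pi^2,\dots$ We denote by $(Z^{N,1},\dots,Z^{N,N})$ the Hawkes process on the complete
graph over $\{1,\dots,N\}$, loops included, with $h_i=h$ and $\varphi_{ji}=\varphi/N$. It is given by Theorem \ref{well} with
$p_i=1$ and $\phi=c|\varphi|$. The limit equation, for a Poisson measure $\pi$, reads
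\begin{equation}\label{lim}
\bZ=\pi[\lambda],\qquad\hbox{where}\quad\lambda_t=h\Big(\int_0^t\varphi(t-s)\,d\E[\bZ_s]\Big).
\end{equation}

\subsection{Propagation of chaos}\label{chaos}

The space $\mathbb{D}$ of real c\`adl\`ag paths on $[0,\infty)$ carries the $\sigma$-field generated by the coordinates and the topology of
locally uniform convergence.

\begin{thm}\label{mf}
Grant Assumption \ref{B}.

\vip

(i) Equation \eqref{lim} has a solution whose mean $m_t=\E\bZ_t$ is locally bounded, and this solution is pathwise unique.

\vip

(ii) The solutions $\bZ^i$ of \eqref{lim} driven by the $\pi^i$ are i.i.d. For all $T>0$ and $1\leq i\leq N$,
$$
\E\Big[\sup_{[0,T]}|Z^{N,i}_t-\bZ^i_t|\Big]\leq C_TN^{-1/2},\qquad
C_T=2c\,e^{\alpha T}\Big(T\,m_T\int_0^T\varphi^2(t)\,dt\Big)^{1/2},
$$
where $\alpha=\alpha(c|\varphi|,T)$. In particular, $C_T$ depends only on $h$, $\varphi$ and $T$.

\vip

(iii) The empirical measure $N^{-1}\sum_{i=1}^N\delta_{Z^{N,i}}$ converges weakly, in probability, to the law of $\bZ$.
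That is, $N^{-1}\sum_{i=1}^NF(Z^{N,i})\to\E F(\bZ)$ in probability for every bounded, measurable and continuous
$F:\mathbb{D}\to\rr$.
\end{thm}

\begin{proof}
We apply Lemma \ref{key} to the graph made of one vertex and one loop, with data $h$, $\varphi$, $p=1$, $\phi=c|\varphi|$,
and with each of the noises
$$
\nu_N=N^{-1}(\pi^1+\dots+\pi^N),\qquad\nu_\infty=ds\,dz.
$$
Call the maps $\Phi_N$ and $\Phi_\infty$, and their fixed points $\lambda^N$ and $\bl$. The norm $\|\cdot\|_T$ is the same
for all of them.

\vip

{\it Step 1.} The map $\Phi_\infty(\lambda)=h(\varphi\star\lambda)$ preserves deterministic functions, so
$\bl=\lim_n\Phi_\infty^n(0)$ is deterministic. By \eqref{mean}, the process $\pi[\bl]$ has mean $m_t=\int_0^t\bl_s\,ds$, and
hence solves \eqref{lim}. Conversely, for any solution of \eqref{lim} with finite mean, \eqref{mean} gives
$d\E[\bZ_s]=\lambda_s\,ds$. Then $\lambda\in\cH$ and $\lambda=\Phi_\infty(\lambda)$, so $\lambda=\bl$. This proves (i), and
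the processes $\bZ^i=\pi^i[\bl]$ are i.i.d.

\vip

{\it Step 2.} Since $N^{-1}\sum_j\pi^j[\lambda^N]=\nu_N[\lambda^N]$, the processes $\pi^i[\lambda^N]$ solve the $N$-particle
system. They have finite means, so $Z^{N,i}=\pi^i[\lambda^N]$. By \eqref{iso}, and then \eqref{res} for $\Phi_N$,
\begin{equation}\label{err}
\E\Big[\sup_{[0,T]}|Z^{N,i}_t-\bZ^i_t|\Big]\leq\int_0^T\E|\lambda^N_t-\bl_t|\,dt
\leq2e^{\alpha T}\int_0^T\E|\Phi_N(\bl)_t-\bl_t|\,dt.
\end{equation}
The right-hand side involves only independent Poisson processes. Indeed, for almost every $t$,
$$
\Phi_N(\bl)_t=h\Big(\frac1N\sum_{j=1}^N\int_0^{t-}\varphi(t-s)\,d\bZ^j_s\Big),\qquad\bl_t=h\big((\varphi\star\bl)_t\big),
$$
and the $N$ integrals are i.i.d.\ with mean $(\varphi\star\bl)_t$ and variance $(\varphi^2\star\bl)_t<\infty$. Therefore
$$
\E|\Phi_N(\bl)_t-\bl_t|\leq c\,N^{-1/2}(\varphi^2\star\bl)_t^{1/2}.
$$
As $\int_0^T(\varphi^2\star\bl)_t\,dt\leq m_T\int_0^T\varphi^2(t)\,dt$, point (ii) follows from \eqref{err} and the
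Cauchy-Schwarz inequality.

\vip

{\it Step 3.} The process $\lambda^N=\lim_n\Phi_N^n(0)$ is a function of $\nu_N$, which is symmetric in $\pi^1,\dots,\pi^N$.
So the law of $(Z^{N,i},\bZ^i)$ is the same for all $i\leq N$, and
$$
\E\Big|\frac1N\sum_{i=1}^NF(Z^{N,i})-\E F(\bZ)\Big|\leq\E|F(Z^{N,1})-F(\bZ^1)|+N^{-1/2}\sup|F|.
$$
By (ii), $Z^{N,1}\to\bZ^1$ locally uniformly in probability, so the right-hand side tends to $0$.
\end{proof}

\begin{rk}
If $\kappa=c\int_0^\infty|\varphi(t)|\,dt<1$, the proofs work with $\alpha=0$ and with $(1-\kappa)^{-1}$ in place of the factor $2$.
Then \eqref{res} at $\lambda=0$ gives $m_T\leq h(0)T/(1-\kappa)$. When $\varphi\in L^2([0,\infty))$, we obtain the linear
growth of \cite[Remark 9-(a)]{dfh}, in the form $C_T\leq c(1-\kappa)^{-3/2}h(0)^{1/2}\|\varphi\|_{L^2}\,T$.
\end{rk}

\subsection{Large time behaviour}\label{large}

Throughout this subsection, Assumption \ref{B} holds with $\varphi\geq0$ and $h(x)=\mu+x$ for $x\geq0$, where $\mu>0$.
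We put $\Lambda=\int_0^\infty\varphi(t)\,dt$ and fix $\ell\geq1$. Constants $C$ do not depend on $t$ or $N$, and
$G_1,\dots,G_\ell$ are independent standard Gaussian variables.

\begin{thm}\label{sub}
Suppose that $\Lambda<1$.

\vip

1. As $t\to\infty$, $m_t\sim\mu t/(1-\Lambda)$.

\vip

2. For all $t>0$ and $i\leq N$, $\E|Z^{N,i}_t/m_t-1|\leq Cm_t^{-1/2}$.

\vip

3. As $(t,N)\to(\infty,\infty)$ in any way, $(m_t^{1/2}(Z^{N,i}_t/m_t-1))_{i\leq\ell}$ converges in law to $(G_i)_{i\leq\ell}$.
\end{thm}

\begin{thm}\label{super}
Suppose that $\Lambda\in(1,\infty]$ and that $\varphi$ is bounded by a polynomial. Let $\alpha_0>0$ be the unique solution of
$\int_0^\infty e^{-\alpha_0t}\varphi(t)\,dt=1$, and set
$$
b=\int_0^\infty te^{-\alpha_0t}\varphi(t)\,dt,\qquad\sigma^2=\frac{\alpha_0^2}{\mu^2}\int_0^\infty e^{-2\alpha_0s}\,dm_s.
$$

1. As $t\to\infty$, $m_t\sim\mu\alpha_0^{-2}b^{-1}e^{\alpha_0t}$.

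\vip

2. For all $t>0$ and $i\leq N$, $\E|Z^{N,i}_t/m_t-1|\leq m_t^{-1/2}+CN^{-1/2}(1+m_t^{-1})$.

\vip

3. Let $X\sim\cN(0,\sigma^2)$ be independent of $(G_i)_{i\leq\ell}$, and let $(t,N)\to(\infty,\infty)$.

(i) If $m_t/N\to x\in[0,\infty)$, then $(m_t^{1/2}(Z^{N,i}_t/m_t-1))_{i\leq\ell}$ converges in law to $(G_i+x^{1/2}X)_{i\leq\ell}$.

(ii) If $m_t/N\to\infty$, then $(N^{1/2}(Z^{N,i}_t/m_t-1))_{i\leq\ell}$ converges in law to $(X,\dots,X)$.
\end{thm}

In \cite{dfh}, the total variation of $\varphi$ on $[0,t]$ is assumed to grow at most polynomially, which implies our condition.
The case $x>0$ is mentioned there but not treated. We use two classical facts.

\vip

{\it Uniqueness in law} (Jacod \cite{j}, see also \cite[Section III.1]{js}). Consider a finite family of counting processes started at $0$,
without common jumps, whose intensities are given predictable functionals of the past of the family. These functionals determine its law.

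\vip

{\it The renewal theorem} (Feller \cite[Section XI.1]{f}). Let $f$ be a probability density on $(0,\infty)$ with finite mean $b$, and let
$z:[0,\infty)\to[0,\infty)$ be non-increasing and integrable. If $u$ is locally bounded and $u=z+f\star u$, then
$u_t\to b^{-1}\int_0^\infty z_s\,ds$ as $t\to\infty$.

\vip

Let $Y^k$ be the scalar Hawkes process with parameters $(h,\varphi)$ driven by $\pi^k$. It is a function of $\pi^k$, so the $Y^k$ are i.i.d.
Put $\cY=\sigma(Y^k,k\geq1)$ and $S^N=Y^1+\dots+Y^N$. That linear Hawkes processes can be superposed goes back to the cluster
representation of Hawkes-Oakes \cite{ho}, and X.~Gao-Zhu \cite{xgz} used it to prove a central limit theorem for large baselines.

\begin{lem}\label{label}
Give the jumps of $S^N$ independent uniform labels in $\{1,\dots,N\}$, and let $\widehat Z^i$ count those with label $i$. Then
$(\widehat Z^i)_{i\leq N}$ has the law of $(Z^{N,i})_{i\leq N}$.
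\end{lem}

\begin{proof}
Label all the atoms of $\pi^1,\dots,\pi^N$ in this way, and use the filtration of the labelled measures. The atoms of $\pi^k$ with label $i$
have compensator $N^{-1}ds\,dz$. Hence the intensity of $\widehat Z^i$ is
$$
\frac1N\sum_{k=1}^N\Big(\mu+\int_0^{t-}\varphi(t-s)\,dY^k_s\Big)=\mu+\frac1N\sum_{j=1}^N\int_0^{t-}\varphi(t-s)\,d\widehat Z^j_s.
$$
There are no common jumps, so uniqueness in law applies.
\end{proof}

From now on we take $Z^{N,i}=\widehat Z^i$. Both theorems will be read from the identity
\begin{equation}\label{dec}
Z^{N,i}_t/m_t-1=m_t^{-1/2}\zeta_i+N^{-1/2}R,
\end{equation}
where, omitting the dependence on $(t,N)$,
$$
\zeta_i=m_t^{-1/2}\big(Z^{N,i}_t-S^N_t/N\big),\qquad R=N^{-1/2}\sum_{k=1}^N(Y^k_t/m_t-1).
$$
Iterating $\Phi_\infty$ from $0$ gives $\bl=\mu g$, where $g_t=1+\int_0^t\sum_{n\geq1}\varphi^{\star n}(s)\,ds$. This function is non-decreasing and
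locally integrable, hence finite and continuous, and $g=1+\varphi\star g$. Let $M^k$ be the martingale obtained by compensating $Y^k$.
Point (a) below is the usual resolvent formula, see Bacry {\it et al.} \cite{bdhm}.

\begin{lem}\label{parts}
(a) We have $Y^k_t=m_t+\int_0^tg_{t-s}\,dM^k_s$. Thus $Y^k_t$ has mean $m_t$ and variance $v_t=\int_0^tg_{t-s}^2\,dm_s$.

\vip

(b) We have $\E R^2=v_t/m_t^2$ and $\E|Z^{N,i}_t/m_t-1|\leq m_t^{-1/2}+N^{-1/2}v_t^{1/2}/m_t$.

\vip

(c) Let $\zeta=(\zeta_i)_{i\leq\ell}$ and $\theta\in\rr^\ell$. If $\sup_{t\geq1}v_t/m_t^2<\infty$, then
$\E[e^{\ii\theta\cdot\zeta}\,|\,\cY]\to e^{-|\theta|^2/2}$ in probability as $(t,N)\to(\infty,\infty)$.
\end{lem}

\begin{proof}
(a) By Fubini's theorem, the compensator of $Y^k$ is $\mu t+(\varphi\star Y^k)_t$. So $Y^k-\varphi\star Y^k=L$, where $L_t=\mu t+M^k_t$.
Convolving with $g$ and using $g-\varphi\star g=1$, we find
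$$
\int_0^tY^k_s\,ds=(g\star L)_t=\int_0^t\int_0^sg_{s-u}\,dL_u\,ds.
$$
Taking right derivatives gives the formula. The stochastic integral is centred, so $\E\langle M^k\rangle_t=\E Y^k_t=m_t$, and the
It\^o isometry gives the variance.

\vip

(b) The first claim follows from (a). Given $\cY$, the variable $Z^{N,i}_t$ is binomial with parameters $S^N_t$ and $1/N$. Hence
$\E\zeta_i^2\leq\E S^N_t/(Nm_t)=1$, and \eqref{dec} gives the second claim.

\vip

(c) Given $\cY$, the variable $\theta\cdot\zeta$ is a sum of $S^N_t$ independent copies of
$\eta=m_t^{-1/2}\sum_{i\leq\ell}\theta_i(\indiq_{\{\xi=i\}}-1/N)$, with $\xi$ uniform on $\{1,\dots,N\}$. Now $\E\eta=0$,
$|\eta|\leq Cm_t^{-1/2}\leq C(\mu t)^{-1/2}$ and $Nm_t\E\eta^2=|\theta|^2-N^{-1}(\sum_i\theta_i)^2$. By Taylor's formula, with a deterministic $o(1)$,
$$
\E[e^{\ii\theta\cdot\zeta}\,|\,\cY]=\Big(1-\frac{|\theta|^2+o(1)}{2Nm_t}\Big)^{S^N_t}.
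$$
It remains to note that $S^N_t/(Nm_t)=1+N^{-1/2}R$ tends to $1$ in $L^2$ by (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}]
The function $g$ increases to $\sum_{n\geq0}\Lambda^n=(1-\Lambda)^{-1}$. This gives point 1 and $v_t\leq(1-\Lambda)^{-2}m_t$, so point 2 follows from
Lemma \ref{parts}-(b). For point 3, multiply \eqref{dec} by $m_t^{1/2}$. The term $(m_t/N)^{1/2}R$ has second moment $v_t/(Nm_t)\leq C/N$, and
$\zeta$ converges in law to $(G_i)_{i\leq\ell}$ by Lemma \ref{parts}-(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{super}]
{\it Step 1.} The function $u_t=e^{-\alpha_0t}g_t$ solves $u=z+f\star u$ with $z_t=e^{-\alpha_0t}$ and $f_t=e^{-\alpha_0t}\varphi(t)$. By the renewal theorem,
$u_t\to1/(\alpha_0b)$. Since $dm_t=\mu g_t\,dt$, point 1 follows. We also get $g_t\leq Ce^{\alpha_0t}$, whence
$v_t\leq Ce^{2\alpha_0t}\leq C(1+m_t)^2$. Point 2 then follows from Lemma \ref{parts}-(b).

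\vip

{\it Step 2.} By Step 1, $\indiq_{\{s\leq t\}}g_{t-s}/m_t$ tends to $(\alpha_0/\mu)e^{-\alpha_0s}$ as $t\to\infty$, and is at most $Ce^{-\alpha_0s}$ for $t\geq1$.
The convergence thus holds in $L^2(dm_s)$, as was also observed in \cite{dfh}. By Lemma \ref{parts}-(a),
$$
Y^k_t/m_t-1\longrightarrow W_k=\frac{\alpha_0}{\mu}\int_0^\infty e^{-\alpha_0s}\,dM^k_s\quad\hbox{in $L^2$.}
$$
The $W_k$ are i.i.d., centred, with variance $\sigma^2$. By independence,
$$
\E\Big(R-N^{-1/2}\sum_{k=1}^NW_k\Big)^2=\E\big(Y^1_t/m_t-1-W_1\big)^2,
$$
which does not depend on $N$ and tends to $0$ as $t\to\infty$. So $R$ converges in law to $X$ by the classical central limit theorem. Since $R$ is
$\cY$-measurable, Lemma \ref{parts}-(c) yields, for all $\theta\in\rr^\ell$ and $\rho\in\rr$,
$$
\E\,e^{\ii\theta\cdot\zeta+\ii\rho R}=\E\big[e^{\ii\rho R}\,\E[e^{\ii\theta\cdot\zeta}\,|\,\cY]\big]\longrightarrow e^{-|\theta|^2/2-\sigma^2\rho^2/2}.
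$$
Thus $(\zeta,R)$ converges in law to $((G_i)_{i\leq\ell},X)$, whatever the regime. Multiplying \eqref{dec} by $m_t^{1/2}$ gives 3-(i), and multiplying it by
$N^{1/2}$ gives 3-(ii).
\end{proof}

\section{Appendix: predictability}

Let $A$ be adapted, non-decreasing and c\`adl\`ag with $A_0=0$, and let $K\geq0$ be a Borel function on $[0,\infty)^2$. Then
$t\mapsto\int_0^{t-}K(t,s)\,dA_s$ is predictable. Indeed, for $K(t,s)=\indiq_{\{t\leq a,\,s\leq a'\}}$ this process equals
$\indiq_{\{t\leq a\}}(A_{t-}\indiq_{\{t\leq a'\}}+A_{a'}\indiq_{\{t>a'\}})$, which is adapted and left-continuous. The general case follows from the monotone
class theorem and monotone convergence. Applying this to the positive and negative parts of $\varphi_{ji}(t-s)$ shows that the intensities in
\eqref{sde} and in Lemma \ref{key} are predictable.

\end{document}
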